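\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Eref}{\mathcal{E}^{\mathrm{ref}}}
\newcommand{\bU}{\partial U}
\newcommand{\oU}{\overline{U}}
\newcommand{\oB}{\overline{B}}
\newcommand{\BX}{B_{\mathcal{X}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
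\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\check{X}}
\newcommand{\tP}{\check{P}}
\newcommand{\tp}{\check{p}}
\newcommand{\tE}{\check{\mathcal{E}}}
\newcommand{\tF}{\check{\mathcal{F}}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A direct proof of the heat kernel estimates for boundary traces of reflected diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kajino and Murugan proved stable-like heat kernel estimates for the boundary trace of a reflected diffusion on a uniform domain satisfying the capacity density condition. The existing proofs estimate the jump kernel of the trace and then invoke the stability theory of non-local Dirichlet forms. We give a short proof which needs neither step. It compares the law of the trace process directly with a harmonic measure, by optional stopping in a Tanaka formula. We also reprove the harmonic measure estimates and the Doob--Na\"im formula, and we remove the assumption that the boundary is uniformly perfect.
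\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this paper is to simplify the proof of a theorem of Kajino and Murugan \cite{KM} on boundary traces. The boundary trace of a reflected diffusion is the jump process that one sees when the boundary local time is used as the clock. The theorem says that, on a uniform domain with a thick complement, its transition density obeys two-sided bounds of the same shape as that of a stable process.

For reflected Brownian motion in a half-space there is a classical explanation. The height of the process is the sum of a Brownian motion and the local time, and the local time exceeds $t$ when this Brownian motion passes $-t$. Hence the trace started at $\xi$ has at time $t$ the law of the exit position of Brownian motion started at height $t$ above $\xi$. In other words, its heat kernel is the Poisson kernel. This argument depends on the product structure of the half-space, but it suggests a question that makes sense in general:
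\begin{quote}
\emph{Can the law of the trace process at time $t$ be compared directly with the harmonic measure seen from a point at height $t$?}
\end{quote}
We show that it can, if height is measured by a positive harmonic function $h$ vanishing on the boundary. We obtain in this way the three main results of \cite{KM}:
\begin{enumerate}[\rm(i)]\setlength{\itemsep}{0pt}
\item two-sided estimates for the harmonic measure and the elliptic measure at infinity (Theorem \ref{t:hm});
\item the Doob--Na\"im formula for the trace Dirichlet form (Theorem \ref{t:dn});
\item stable-like heat kernel estimates for the trace process, from every starting point (Theorem \ref{t:main}).
\end{enumerate}
Subsection \ref{ss:overview} describes the earlier proofs and ours, and Subsection \ref{ss:results} contains the precise statements.

\subsection{Overview}\label{ss:overview}

The half-space example goes back to Spitzer \cite{Spi}, and Molchanov and Ostrovskii \cite{MO} extended it to all rotationally symmetric stable processes. Doob \cite{Doo} expressed the energy of a harmonic function through its boundary values and the kernel of Na\"im \cite{Nai}. Euclidean versions of (i) are due to Dahlberg \cite{Dah}, Jerison and Kenig \cite{JK}, and Aikawa and Hirata \cite{AH}. The measure at infinity was introduced by Kenig and Toro \cite{KT}.

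The proof of (iii) in \cite{KM} passes through (ii). The strongly local and killing parts of the trace form are shown to vanish, its jumping measure is computed by means of equilibrium measures and Lebesgue differentiation, and mean exit times are estimated. The heat kernel bounds then come from the stability theorem of Chen, Kumagai and Wang \cite{CKW}. This requires a quasisymmetric change of metric and, for bounded boundaries, further results of Grigor'yan, Hu and Hu; see \cite[Theorem 2.40]{KM}. Cao and Chen \cite{CC} independently estimated the jump kernel in a somewhat more general framework, and they too conclude by \cite{CKW}. Recently Murugan \cite{Mur26} showed that a capacity upper bound can replace the exit time estimate, and noted that this simplifies the verification for boundary traces. His criterion still needs the jump kernel and is itself deduced from the stability theory.

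Our proof uses no heat kernel theory for jump processes. It has three steps.

\emph{Fluxes.} A positive harmonic function $u$ vanishing on a part of the boundary has a flux $\mu_u$ there, which is a positive measure depending linearly on $u$. Positivity, linearity and the continuity of $u/v$ at the boundary give $\mu_u=(u/v)\mu_v$. This one identity produces the Poisson kernel, the measure at infinity and, at the very end, the jump kernel.

\emph{Climbing to height $t$.} Let $X$ be the reflected diffusion and $L$ the local time with Revuz measure $\mu=\mu_h$. Then $h(X)-L$ is a local martingale near the boundary. We deduce that, with high probability, $X$ reaches a nearby point of height comparable to $t$ before $L$ reaches $t/2$. From there it returns to the boundary with a density comparable to the desired bound $q_t$.

\emph{Symmetry.} The remaining local time is handled by the $\mu$-symmetry of the trace semigroup. This gives the whole lower bound in one display. It also gives the upper bound up to an error supported on an event of small probability, and the error is absorbed.

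Once the heat kernel is known, the absence of local and killing parts is automatic, and (ii) follows by a short computation.

Two substantial results are quoted. They are Murugan's heat kernel estimate for the reflected diffusion \cite{Mur24} and the boundary Harnack principle of A.~Chen \cite{Che}. Neither concerns the trace, and both are used in \cite{KM} already to define the objects in the theorem. Otherwise we use the general theory of Dirichlet forms \cite{CF,FOT} and the standard facts about diffusions listed in Subsection \ref{ss:facts}. No result of \cite{KM} or \cite{CC} is assumed.

Several ingredients are borrowed. The choice of $h$, $\mu$ and the scale function is that of \cite{KM}. So are the ideas behind Lemma \ref{l:green}, the continuity of the Na\"im kernel, the strict smoothness of $\mu$, and the identification of the form domain from the heat kernel. Splitting at an exit time is a familiar device for upper bounds; see \cite{BGK09,GHL14}. Our lower bound is a relative of the one-jump argument of \cite{BL,CK}, which needs a separately proved near-diagonal bound. We do without such a bound because a high excursion may return close to its starting point.

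\subsection{The setting and the main results}\label{ss:results}

A \textbf{metric measure Dirichlet space} (MMD space) $(\cX,d,m,\cE,\cF)$ consists of a metric space with at least two points and compact closed balls, a Radon measure $m$ with full support, and a strongly local regular symmetric Dirichlet form on $L^2(\cX,m)$. Open balls are denoted by $\BX(x,r)$ and energy measures by $\Gamma$. For an open set $O$ and $E\subset O$, we write $\Capa_O(E)$ for the $0$-order capacity of $E$ relative to the part of $(\cE,\cF)$ on $O$.

\begin{assumption}\label{a:main}
Throughout the paper, $(\cX,d,m,\cE,\cF)$ is an MMD space, $U\ne\cX$ is a non-empty open set, $D\coloneqq\diam U$, and the following hold for some positive constants.
\begin{enumerate}[\rm(a)]
\item (\textbf{Volume doubling}) $m(\BX(x,2r))\le Cm(\BX(x,r))$ for all $x\in\cX$ and $r>0$.
\item (\textbf{Sub-Gaussian estimates}) There is a homeomorphism $\Psi$ of $[0,\infty)$ with $c(R/r)^{\beta_1}\le\Psi(R)/\Psi(r)\le C(R/r)^{\beta_2}$ for $0<r\le R$, where $1<\beta_1\le\beta_2$, and there is a heat kernel which for each $t>0$ and a.e.\ $x,y$ satisfies
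\[
c\one_{\{d(x,y)\le c\Psi^{-1}(t)\}}\le m\bigl(\BX(x,\Psi^{-1}(t))\bigr)\,p_t(x,y)
\le C\exp\Bigl(-c\sup_{r>0}\Bigl(\frac{c\,d(x,y)}{r}-\frac{t}{\Psi(r)}\Bigr)\Bigr).
\]
\item (\textbf{Uniform domain}) Any $x,y\in U$ are joined by a curve in $U$ of diameter at most $C_Ud(x,y)$ whose points $z$ satisfy $\dist(z,\cX\setminus U)\ge c_U(d(x,z)\wedge d(y,z))$. Here $c_U<1<C_U$.
\item (\textbf{Capacity density}) For some $A_0\ge2$, all $\xi\in\bU$ and all $0<r<D/C$,
\[
\Capa_{\BX(\xi,A_0r)}(\BX(\xi,r))\le C\Capa_{\BX(\xi,A_0r)}(\BX(\xi,r)\setminus U).
\]
\end{enumerate}
\end{assumption}

\begin{notation}
A constant is \emph{structural} if it depends only on the constants in Assumption \ref{a:main}. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide structural constants, and a subscript indicates a further dependence. We put $B(x,r)\coloneqq\BX(x,r)\cap\oU$, $\oB(x,r)\coloneqq\{y\in\oU\mid d(x,y)\le r\}$,
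\[
\delta(x)\coloneqq\dist(x,\bU),\qquad \capa(\xi,r)\coloneqq\Capa_{\BX(\xi,2r)}(\BX(\xi,r)).
\]
The letters $\xi,\eta,\zeta$ denote points of $\bU$. Radii and times are always finite. For $0<r<D/4$, $\xi_r$ is any point of $U$ with $d(\xi,\xi_r)=r$ and $\dist(\xi_r,\cX\setminus U)>c_Ur/2$. Such a point lies on the curve in (c) from a point of $U\cap B(\xi,r/2)$ to a point of $U\setminus B(\xi,2r)$.
\end{notation}

The \textbf{reflected form} is $\Eref(f,f)\coloneqq\Gamma(f,f)(U)$, with domain $\cF(U)$ consisting of those $f\in\cF_{\mathrm{loc}}(U)\cap L^2(U,m)$ for which this is finite. It defines the reflected diffusion $(X,\{\PP_x\}_{x\in\oU})$; see Subsection \ref{ss:facts}. Set
\[
\sigma\coloneqq\inf\{t\ge0\mid X_t\in\bU\},\qquad \omega_x\coloneqq\PP_x(X_\sigma\in\cdot\,,\ \sigma<\infty),\qquad Hf(x)\coloneqq\int f\,d\omega_x .
\]
Thus $\omega_x$ is the \textbf{harmonic measure}. Let $g$ be the Green function of $U$. We fix a base point $x_0\in U$, which is arbitrary if $D=\infty$ and of the form $\xi_{D/5}$ if $D<\infty$.

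\begin{theorem}[Harmonic and elliptic measures]\label{t:hm}
There is a structural constant $A_*$ for which the following hold.
\begin{enumerate}[\rm(a)]
\item For $x\in U$ and $0<r<d(x,\xi)/A_*$,
\[
\omega_x(B(\xi,r))\asymp g(x,\xi_r)\capa(\xi,r)\asymp\omega_x(B(\xi,r/2)).
\]
\item Let $D=\infty$. As $d(x_0,x)\to\infty$, the functions $g(x,\cdot)/g(x,x_0)$ converge uniformly on bounded sets to a function $h$, the \emph{harmonic profile}. The measures $\omega_x/g(x,x_0)$ converge in total variation on compact sets to a Radon measure $\mu$, the \emph{elliptic measure at infinity}.
\item If $D<\infty$, put instead $h\coloneqq g(x_0,\cdot)$ and $\mu\coloneqq\omega_{x_0}$. In both cases $\mu$ is a doubling measure on $\bU$ with full support, and every $\omega_x$, $x\in U$, has a positive continuous density with respect to $\mu$. There are homeomorphisms $\Phi(\xi,\cdot)$ of $[0,\infty)$ such that
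\[
\Phi(\xi,r)\asymp h(\xi_r),\qquad V(\xi,r)\coloneqq\mu(B(\xi,r))\asymp h(\xi_r)\capa(\xi,r)\qquad\text{for }0<r<D/A_*,
\]
and such that, for some structural $\alpha,\beta>0$ and all $0<r\le R$,
\begin{equation}\label{e:Phi}
\Bigl(\frac Rr\Bigr)^{\alpha}\lesssim\frac{\Phi(\xi,R)}{\Phi(\xi,r)}\lesssim\Bigl(\frac Rr\Bigr)^{\beta},\qquad
\Phi(\xi,r)\asymp\Phi(\eta,r)\quad\text{if }d(\xi,\eta)\le r.
\end{equation}
\end{enumerate}
\end{theorem}

Let $\tF_e$ be the space of restrictions to $\bU$ of quasi-continuous functions in the extended Dirichlet space $\cF(U)_e$. The \textbf{trace Dirichlet form} is
\[
\tE(f,f)\coloneqq\Eref(Hf,Hf),\qquad \tF\coloneqq\tF_e\cap L^2(\bU,\mu).
\]

\begin{theorem}[Doob--Na\"im formula]\label{t:dn}
The function $\Theta(x,y)\coloneqq g(x,y)/(g(x_0,x)g(x_0,y))$ has a positive continuous extension to the pairs of distinct points of $\oU\setminus\{x_0\}$. For all $f\in\tF_e$,
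\begin{equation}\label{e:dn}
\tE(f,f)=\frac12\iint_{\xi\ne\eta}(f(\xi)-f(\eta))^2\,\Theta(\xi,\eta)\,\omega_{x_0}(d\xi)\,\omega_{x_0}(d\eta).
\end{equation}
In particular the trace form is of pure jump type.
\end{theorem}

We will see that $\mu$ is the Revuz measure of a positive continuous additive functional (PCAF) $L$ of $X$ in the strict sense, that is, without an exceptional set. The \textbf{boundary trace process} and its transition function are
\[
\tX_t\coloneqq X_{\gamma_t},\quad\text{where }\gamma_t\coloneqq\inf\{s\ge0\mid L_s>t\},\qquad \tP_t(\xi,\cdot)\coloneqq\PP_\xi(\tX_t\in\cdot).
\]
With $\Phi^{-1}(\xi,\cdot)$ the inverse of $\Phi(\xi,\cdot)$ and $1/0\coloneqq\infty$, put
\[
q_t(\xi,\eta)\coloneqq\frac1{V(\xi,\Phi^{-1}(\xi,t))}\wedge\frac{t}{V(\xi,d(\xi,\eta))\,\Phi(\xi,d(\xi,\eta))}.
\]

\begin{theorem}[Stable-like heat kernel estimates]\label{t:main}
Under Assumption \ref{a:main} the following hold.
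\begin{enumerate}[\rm(a)]
\item $(\tE,\tF)$ is an irreducible conservative regular Dirichlet form on $L^2(\bU,\mu)$.
\item It has a heat kernel $\tp_t(\xi,\eta)$ which is continuous on $(0,\infty)\times\bU\times\bU$, and
\[
\tp_t(\xi,\eta)\asymp q_t(\xi,\eta)\qquad\text{for all $t>0$ and $\xi,\eta\in\bU$.}
\]
\item $\tX$ is a conservative Hunt process on $\bU$ with the Feller and strong Feller properties, and $\tP_t(\xi,d\eta)=\tp_t(\xi,\eta)\,\mu(d\eta)$ for every $t>0$ and every $\xi\in\bU$.
\item $\tF$ is the set of all $f\in L^2(\bU,\mu)$ for which the right-hand side of \eqref{e:dn} is finite.
\end{enumerate}
\end{theorem}

\begin{remark}
Together these statements contain \cite[Theorem 5.13]{KM}, since any two admissible choices of $\Phi$ give comparable functions $q_t$. That theorem assumes in addition that $\bU$ is uniformly perfect, because the stability theory needs reverse volume doubling. We do not treat the variant in \cite{CC} and \cite[Subsection 5.4]{KM}, in which capacity density is required only for $r\lesssim\diam\bU$ and the trace may be killed.
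\end{remark}

\section{Preliminaries}\label{sec:prelim}

The letter $A\ge4$ denotes a structural constant which is enlarged finitely many times and is fixed after Lemma \ref{l:size}. Enlarging it preserves the statements already proved.

\subsection{Standard facts on diffusions}\label{ss:facts}

A function is \emph{harmonic} on an open set $O$ if it is continuous, belongs to $\cF_{\mathrm{loc}}(O)$ and is $\cE$-orthogonal to $\cF\cap C_c(O)$. We write $\tau_O$ for the first time $t\ge0$ at which the diffusion is outside $O$, and $G_Of(x)\coloneqq\EE_x\int_0^{\tau_O}f(X_s)\,ds$.

The next proposition collects well-known facts; in it $X$ stands for the diffusion of the space under consideration. For (a) and (b) see \cite[Theorem 3.1]{BGK12} and \cite[Section 3]{Lie}. For (c) and (d) see \cite{GT,GHL15} and \cite[Lemma 3.2]{Lie}, and for (e) see \cite[Section 4]{BCM}. Bounded spaces are discussed in \cite[Theorem 4.5]{KM23}.

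\begin{prop}\label{p:facts}
Let an MMD space satisfy Assumption \ref{a:main}{\rm(a),(b)}. Then it is connected, and there are structural $A_1>1$ and $\theta\in(0,1)$ such that the following hold.
\begin{enumerate}[\rm(a)]
\item The heat kernel has a continuous version, which is the transition density from every point of a conservative Feller diffusion.
\item For each $r>0$ there is $t>0$ such that, for all $x$, all $y\in\BX(x,r)$ and all Borel $E\subset\BX(x,r)$,
\[
\PP_y(X_t\in E,\ t<\tau_{\BX(x,A_1r)})\gtrsim m(E)/m(\BX(x,r)).
\]
\item $\EE_x\tau_{\BX(x,r)}\asymp\Psi(r)$ for $0<r<\diam(\cX)/A_1$.
\item Non-negative harmonic functions $u$ on $\BX(x,r)$ satisfy the Harnack inequality $u(y)\asymp u(x)$ for $d(x,y)\le\theta r$, and the resulting H\"older estimate. Locally uniform limits of harmonic functions are harmonic. For $O$ open and $\varphi$ bounded and measurable, $x\mapsto\EE_x[\varphi(X_{\tau_O});\tau_O<\infty]$ is harmonic on $O$.
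\item If the part on an open set $O$ is transient, then $G_O$ is given q.e.\ by a symmetric kernel, the Green function. Off the diagonal it is finite, continuous and harmonic in each variable, and it is bounded outside any neighbourhood of its pole.
\end{enumerate}
\end{prop}

Measurability is understood in the universal sense. This is harmless in (d), since by the Harnack inequality the exit distributions from nearby points are equivalent.

\begin{theorem}[{\cite[Theorem 2.8]{Mur24}}]\label{t:mur}
$(\oU,d,m|_{\oU},\Eref,\cF(U))$ is an MMD space satisfying Assumption \ref{a:main}{\rm(a),(b)} with the same $\Psi$.
\end{theorem}

Thus Proposition \ref{p:facts} applies to both the ambient and the reflected diffusion. Their parts on $U$ have the same Dirichlet form, namely the closure of $\cF\cap C_c(U)$. So their exit distributions from open subsets of $U$ agree for a.e.\ starting point, and by (d) for every starting point.

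From now on we work in $\oU$, except in the first half of the proof of Lemma \ref{l:cdc}. Since $\delta\ge\dist(\cdot,\cX\setminus U)$, the domain $U$ is also uniform in $\oU$. For $O$ open in $\oU$, put $\cC(O)\coloneqq\cF(U)\cap C_c(O)$ and let $\cF^0(O)$ be its closure in $\cF(U)$, the domain of the part on $O$.

The following is the case of \cite[Theorem 1.1]{Che} that we need, applied in $\oU$. For length uniform domains see \cite{Aik01,GS,Lie,BM}.

\begin{theorem}[Boundary Harnack principle]\label{t:bhp}
There is a structural $A_2$ with the following property. Let $0<r<D/A_2$, and let $u,v$ be positive harmonic functions on $U\cap B(\xi,A_2r)$ which agree there with elements of $\cF^0(U)$. Then $u(x)/v(x)\asymp u(y)/v(y)$ for all $x,y\in U\cap B(\xi,r)$.
\end{theorem}

Finally we recall Dynkin's formula. For quasi-continuous $\varphi\in\cF(U)_e$ put $\hat\varphi(x)\coloneqq\EE_x[\varphi(X_{\tau_O});\tau_O<\infty]$. Then $\varphi-\hat\varphi\in\cF^0(O)_e$, and $\hat\varphi$ is $\Eref$-orthogonal to $\cF^0(O)_e$ \cite[Theorems 3.4.8 and 3.4.9]{CF}. Suppose that the part on $O$ is transient, $f\ge0$ and $\int fG_Of\,dm<\infty$. Then $G_Of$ is the quasi-continuous element of $\cF^0(O)_e$ representing $\psi\mapsto\int_Of\psi\,dm$ \cite[Theorems 1.5.4 and 4.2.6]{FOT}. Hence
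\begin{equation}\label{e:dynkin}
\Eref(G_Of,\varphi)=\int_Of\,(\varphi-\hat\varphi)\,dm .
\end{equation}

\subsection{Harnack chains}

\begin{lem}\label{l:chain}
Let $N\ge1$, and let $x,y\in\oB(\xi,r)$ satisfy $\delta(x)\wedge\delta(y)\ge r/N$.
\begin{enumerate}[\rm(a)]
\item $u(x)\asymp_Nu(y)$ for every non-negative harmonic function $u$ on $U\cap B(\xi,Ar)$.
\item $\PP_x(X\text{ visits $B(y,r/N)$ before time }\sigma)\gtrsim_N1$.
\end{enumerate}
\end{lem}

\begin{proof}
The curve from $x$ to $y$ in Assumption \ref{a:main}(c) stays in $\oB(\xi,(2C_U+1)r)$. On it $\delta\ge c_Ur/(2N)$: use the triangle inequality within distance $r/(2N)$ of an endpoint, and uniformity elsewhere. Let $s$ be a small structural multiple of $r/N$. By connectedness and doubling there are points $x=z_0,\dots,z_n=y$ on the curve with $d(z_i,z_{i+1})<s$ and $n\lesssim_N1$. The Harnack inequality around each $z_i$ gives (a). By Proposition \ref{p:facts}(b) in $B(z_i,2s)$, the diffusion moves from any point of $B(z_i,s)$ into $B(z_{i+1},s)$ before time $\sigma$ with probability $\gtrsim1$. The Markov property gives (b).
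\end{proof}

\subsection{The capacity density condition}

Capacity density is used only in the next lemma. Part (b) is Ancona's uniform $\Delta$-regularity \cite{Anc}.

\begin{lem}\label{l:cdc}
There is a structural $\alpha>0$ such that the following hold.
\begin{enumerate}[\rm(a)]
\item $\capa(\xi,r)\asymp m(B(\xi,r))/\Psi(r)$ for $0<r<D/A$.
\item $\PP_x(\tau_{B(\xi,r)}\le\sigma)\lesssim(d(x,\xi)/r)^\alpha$ for $x\in\oU$ and $0<r\le D$.
\item $\PP_x(\sigma<\infty)=1$ for $x\in\oU$. In particular the part on $U$ is transient.
\item $\omega_x(B(\xi,r))\gtrsim_N1$ if $0<r\le D$, $d(x,\xi)\le Nr$ and $\delta(x)\ge r/N$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with the ambient diffusion. Let $r<D/A$, let $O$ be $\BX(\xi,2r)$ or $\BX(\xi,A_0r)$, and let $E\subset\BX(\xi,r)$ be Borel. The probability $e_E$ of hitting $E$ before leaving $O$ is a version of the equilibrium potential of $E$ in $O$. The equilibrium measure $\lambda_E$ is carried by $\overline E$ and has mass $\Capa_O(E)$; see \cite[Section 2.2 and Theorem 4.3.3]{FOT}. Since $G_O1\asymp\Psi(r)$ on $\overline E$ by Proposition \ref{p:facts}(c),
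\[
\int_Oe_E\,dm=\cE(e_E,G_O1)=\int G_O1\,d\lambda_E\asymp\Psi(r)\Capa_O(E).
\]
For $E=\BX(\xi,r)$ the left-hand side is comparable to $m(O)$. Also $m(O)\asymp m(B(\xi,r))$, because $B(\xi,r)\supset\BX(\xi_{r/2},c_Ur/4)$. This proves (a).

For $O=\BX(\xi,A_0r)$ and $E=\BX(\xi,r)\setminus U$, capacity density now gives $\int_Oe_E\,dm\gtrsim m(O)$. By Proposition \ref{p:facts}(b) in $O$ and the Markov property, the diffusion started in $O$ hits $E$ before leaving $\BX(\xi,A_1A_0r)$ with probability at least a structural $c>0$. For the reflected diffusion this says that
\begin{equation}\label{e:hit}
\PP_x(\sigma<\tau_{B(\xi,Ar)})\ge c\qquad\text{for }x\in\oB(\xi,r),\ 0<r<D/A.
\end{equation}
Iterating over geometrically increasing radii by the strong Markov property gives (b).

Next, $p\coloneqq\sup_x\PP_x(\sigma=\infty)<1$. If $D=\infty$ this is immediate from \eqref{e:hit}; if $D<\infty$, first apply Proposition \ref{p:facts}(b) with radius $2D$. Letting $n\to\infty$ in $\PP_x(\sigma=\infty)\le p\,\PP_x(\sigma>n)$ gives (c). By (b) and (c), $\omega_y(B(\xi,r))\ge1/2$ for $y=\xi_{c'r}$ with a small structural $c'$. Now (d) follows from Lemma \ref{l:chain}(a).
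\end{proof}

\section{Fluxes, Green function and Na\"im kernel}\label{sec:flux}

\subsection{The flux of a harmonic function}

\begin{definition}
For $W$ open in $\oU$, let $\cH(W)$ be the set of continuous functions on $W$ which vanish on $W\cap\bU$ and are positive and harmonic on $W\cap U$.
\end{definition}

Such a function is subharmonic for the reflected form. We call its Riesz measure its \textbf{flux}. On a smooth domain this is the inner normal derivative times the surface measure.

\begin{lem}\label{l:flux}
Let $u\in\cH(W)$. Then $\varphi u\in\cF^0(U)$ for all $\varphi\in\cC(W)$, and there is a unique positive Radon measure $\mu_u$ on $W$ such that
\begin{equation}\label{e:flux}
\Eref(u,\varphi)=-\int\varphi\,d\mu_u\qquad\text{for all }\varphi\in\cC(W).
\end{equation}
It is carried by $W\cap\bU$ and charges no polar set. Moreover \eqref{e:flux} holds for all quasi-continuous $\varphi\in\cF(U)$ with compact support in $W$.
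\end{lem}

\begin{proof}
Put $u_\eps\coloneqq(u-\eps)^+$. Then $\varphi u_\eps$ and $\varphi^2u_\eps$ belong to $\cC(W\cap U)$. The Leibniz rule, strong locality and harmonicity give
\[
\Eref(\varphi u_\eps,\varphi u_\eps)=\int_Uu_\eps^2\,d\Gamma(\varphi,\varphi)+\Eref(u,\varphi^2u_\eps)=\int_Uu_\eps^2\,d\Gamma(\varphi,\varphi).
\]
So $\varphi u_\eps$ is bounded in $\cF^0(U)$ as $\eps\downarrow0$, and its limit $\varphi u$ lies in $\cF^0(U)$.

Let $\varphi\ge0$, and let $\chi$ be smooth and non-decreasing, with $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. Then $\varphi\chi(u/\eps)\in\cC(W\cap U)$, so
\[
0=\Eref(u,\varphi\chi(u/\eps))\ge\int_U\chi(u/\eps)\,d\Gamma(u,\varphi)\xrightarrow{\eps\downarrow0}\Eref(u,\varphi).
\]
Thus $-\Eref(u,\cdot)$ is a positive functional on $\cC(W)$ vanishing on $\cC(W\cap U)$. By regularity it is represented by a unique Radon measure, which is carried by $\bU$. If $O$ is open and relatively compact in $W$ and $\varphi\in\cC(O)$, then
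\[
\int|\varphi|\,d\mu_u\le\Gamma(u,u)(O\cap U)^{1/2}\,\Eref(\varphi,\varphi)^{1/2}.
\]
So $\mu_u|_O$ has finite energy integral for the part on $O$, and the remaining claims follow from \cite[Lemma 2.2.3 and Theorem 2.2.2]{FOT}.
\end{proof}

\subsection{Consequences of the boundary Harnack principle}

Both parts of the next lemma are standard consequences of Theorem \ref{t:bhp}; compare \cite{Aik01,Aik08}.

\begin{lem}\label{l:bhp}
After decreasing $\alpha$, the following hold for $0<r<D/A$, $u,v\in\cH(B(\xi,Ar))$ and $x,y\in U\cap\oB(\xi,r)$:
\begin{align}
\Bigl|\log\frac{u(x)}{v(x)}-\log\frac{u(y)}{v(y)}\Bigr|&\lesssim\Bigl(\frac{d(x,\xi)\vee d(y,\xi)}r\Bigr)^{\alpha},\label{e:bhp}\\
u(x)&\lesssim\Bigl(\frac{d(x,\xi)}r\Bigr)^{\alpha}u(\xi_r).\label{e:carleson}
\end{align}
\end{lem}

\begin{proof}
By Lemma \ref{l:flux}, Theorem \ref{t:bhp} applies to functions in $\cH(B(\xi,s))$ and gives its conclusion on $B(\xi,s/(2A_2))$. In particular $u/v$ is comparable to a constant on $U\cap\oB(\xi,r)$. Let $s\le r$, and suppose that $a<u/v<b$ on $U\cap B(\xi,s)$. Compare $u-av$ and $bv-u$ with $v$ and add the two inequalities. This shows that the oscillation of $u/v$ on $U\cap B(\xi,s/(2A_2))$ is at most $(1-c)(b-a)$, with $c>0$ structural. Iteration gives \eqref{e:bhp}.

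Suppose $r<D/(8A)$ and put $w(x)\coloneqq\PP_x(\tau_{B(\xi,Ar)}\le\sigma)$. This function is harmonic on $U\cap B(\xi,Ar)$, and it vanishes continuously on $\bU\cap B(\xi,Ar)$ by Lemma \ref{l:cdc}(b). Lemma \ref{l:chain}(b) with $y=\xi_{2Ar}$ shows that $w>0$ in $U$ and $w(\xi_r)\gtrsim1$. So \eqref{e:bhp} gives $u(x)\lesssim u(\xi_r)w(x)$, and Lemma \ref{l:cdc}(b) gives \eqref{e:carleson}. Finally replace $A$ by $8A$.
\end{proof}

\begin{lem}[Ratio of fluxes]\label{l:ratio}
If $u,v\in\cH(W)$, then $u/v$ extends to a positive continuous function on $W$, and $\mu_u=(u/v)\,\mu_v$.
\end{lem}

\begin{proof}
The extension exists by \eqref{e:bhp}. Given $\eps>0$, cover $W$ by open sets $W'$ on each of which $a<u/v<a+\eps$ for some constant $a$. The functions $u-av$ and $(a+\eps)v-u$ belong to $\cH(W')$, so their fluxes are positive measures. By linearity of \eqref{e:flux}, $a\mu_v\le\mu_u\le(a+\eps)\mu_v$ on $W'$. Hence $|\mu_u-(u/v)\mu_v|\le\eps\mu_v$ on $W$. Let $\eps\downarrow0$.
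\end{proof}

\subsection{Green function and harmonic profile}

We extend $g(x,\cdot)$ by zero to $\bU$. The approximation in the next proof is that of \cite[Proposition 4.13]{KM}.

\begin{lem}\label{l:green}
For $x\in U$, the function $g(x,\cdot)$ belongs to $\cH(\oU\setminus\{x\})$, and its flux is $\omega_x$.
\end{lem}

\begin{proof}
If $g(x,y)=0$ for some $y\in U\setminus\{x\}$, then $g$ vanishes near $(x,y)$ by the Harnack inequality, which contradicts Lemma \ref{l:chain}(b). So $g>0$ in $U$.

Let $W\coloneqq\oU\setminus\oB(x,\delta(x)/2)$. By transience there are probability densities $f_n$, vanishing outside $B(x,\delta(x)/(4n))$, with $\int f_nG_Uf_n\,dm<\infty$. Put $u_n\coloneqq\int g(z,\cdot)f_n(z)\,m(dz)$. This version of $G_Uf_n$ is harmonic on $W\cap U$. By the H\"older estimate for $g(\cdot,y)$ at $x$, the ratio $u_n/g(x,\cdot)$ tends to $1$ uniformly on $W\cap U$. In particular $u_n$ is bounded on $W$ for large $n$. With $r=\delta(x)/4$, the strong Markov property gives
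\[
u_n(y)\le\PP_y(\tau_{B(\xi,r)}\le\sigma)\sup_Wu_n
\]
for q.e.\ $y\in U\cap B(\xi,r)$, and by continuity for all such $y$. By Lemma \ref{l:cdc}(b), $u_n$ vanishes continuously on $\bU$, and therefore so does $g(x,\cdot)$. For $\varphi\in\cC(W)$, Lemma \ref{l:ratio} and \eqref{e:dynkin} now give
\[
\int\varphi\,d\mu_{g(x,\cdot)}=\lim_{n\to\infty}\int\varphi\,d\mu_{u_n}=\lim_{n\to\infty}\int f_n\,H\varphi\,dm=H\varphi(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hm}{\rm(b)}]
The profile is constructed as in \cite[Chapter 4]{GS}. Put $h_x\coloneqq g(x,\cdot)/g(x,x_0)$. Apply \eqref{e:bhp} to $h_x$ and $h_{x'}$, with $\xi$ fixed, $y=x_0$ and $r$ large. It shows that $h_x/h_{x'}\to1$ uniformly on bounded subsets of $U$ as $x,x'\to\infty$. So there is $h\in\cH(\oU)$ with $h(x_0)=1$ such that $h_x/h\to1$ uniformly on bounded sets. (The same estimate shows that $h$ is the only element of $\cH(\oU)$ with $h(x_0)=1$.) By Lemmas \ref{l:green} and \ref{l:ratio}, $\omega_x/g(x,x_0)=(h_x/h)\mu_h$. This converges to $\mu\coloneqq\mu_h$ in total variation on compact sets.
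\end{proof}

\subsection{Poisson kernel and Na\"im kernel}\label{ss:naim}

Whether or not $U$ is bounded, we now have $h\in\cH(\oU\setminus\{x_0\})$ and $\mu=\mu_h$. By Lemmas \ref{l:ratio} and \ref{l:green}, for $x\in U$,
\begin{equation}\label{e:K}
\omega_x=K(x,\cdot)\,\mu,\qquad\text{where}\quad K(x,\eta)\coloneqq\lim_{U\ni y\to\eta}\frac{g(x,y)}{h(y)}.
\end{equation}
The \textbf{Poisson kernel} $K(x,\cdot)$ is positive and continuous.

Let $z\in\oU\setminus\{x_0,\xi\}$. By \eqref{e:bhp}, the oscillation of $\log\Theta(\cdot,y)$ on $U\cap B(\xi,s)$ tends to $0$ with $s$, uniformly for $y\in U$ near $z$. If $z\in\bU$, the same holds with the variables exchanged. If $z\in U$, then $\Theta(x,\cdot)$ is continuous at $z$ for each fixed $x\in U$ near $\xi$. In either case $\log\Theta$ satisfies Cauchy's criterion at $(\xi,z)$. This proves the first assertion of Theorem \ref{t:dn}.

For $\xi\ne\eta$ put $j(\xi,\eta)\coloneqq\Theta(\xi,\eta)K(x_0,\xi)K(x_0,\eta)$. Then $j\,d\mu\,d\mu=\Theta\,d\omega_{x_0}\,d\omega_{x_0}$. Since $K(x,\eta)=\Theta(x,\eta)g(x_0,x)K(x_0,\eta)$, we also have
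\begin{equation}\label{e:j}
\lim_{U\ni x\to\xi}\frac{K(x,\eta)}{h(x)}=j(\xi,\eta),\qquad\text{locally uniformly in }\eta\in\bU\setminus\{\xi\}.
\end{equation}

\section{Estimates for harmonic measure and the Poisson kernel}\label{sec:estimates}

\subsection{Two-sided bounds on fluxes}

Both bounds come from a single identity, which compares $u$ with its harmonic replacement for the \emph{reflected} diffusion.

\begin{lem}\label{l:size}
Let $0<r<D/A$ and $u\in\cH(B(\xi,Ar))$. Put $B\coloneqq B(\xi,r)$ and $\hat u(x)\coloneqq\EE_xu(X_{\tau_B})$.
\begin{enumerate}[\rm(a)]
\item $\int_BG_Bf\,d\mu_u=\int_Bf\,(\hat u-u)\,dm$ for all bounded Borel $f\ge0$.
\item $\hat u\gtrsim u(\xi_r)$ on $\oB(\xi,\theta r)$.
\item $\mu_u(B)\asymp u(\xi_r)\,m(B)/\Psi(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiply $u$ by a cutoff function equal to $1$ near $\oB(\xi,r)$. Then (a) is \eqref{e:flux}, tested with $G_Bf$, combined with \eqref{e:dynkin}. It implies that $\hat u\ge u$ on $B$, as both functions are continuous there. The Harnack inequality in $\oU$ and Lemma \ref{l:chain}(a) now give $\hat u\gtrsim\hat u(\xi_{\theta r})\ge u(\xi_{\theta r})\gtrsim u(\xi_r)$ on $\oB(\xi,\theta r)$, which is (b).

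By \eqref{e:carleson}, $\hat u\lesssim u(\xi_r)$ on $B$. By (b) and \eqref{e:carleson}, $\hat u-u\gtrsim u(\xi_r)$ on $B(\xi,cr)$ for a small structural $c$. So (a) with $f=1$ yields
\[
\int_B\EE_y[\tau_B]\,\mu_u(dy)=\int_B(\hat u-u)\,dm\asymp u(\xi_r)\,m(B).
\]
We have $\EE_y\tau_B\lesssim\Psi(r)$ on $B$ and $\EE_y\tau_B\gtrsim\Psi(r)$ on $B(\xi,r/2)$. Therefore
\[
\mu_u(B(\xi,r/2))\lesssim u(\xi_r)\,m(B)/\Psi(r)\lesssim\mu_u(B).
\]
After doubling $A$ we may use the first inequality with $2r$ in place of $r$. Since $u(\xi_{2r})\asymp u(\xi_r)$, this gives (c).
\end{proof}

We now fix $A$ and put
\[
A_*\coloneqq10A/c_U,\qquad r_*\coloneqq D/A_*\in(0,\infty].
\]
If $D<\infty$, then $\delta(x_0)>Ar_*$. So in both cases Lemmas \ref{l:bhp} and \ref{l:size} apply to $h$ for all $\xi\in\bU$ and $0<r\le r_*$.

\begin{proof}[Proof of Theorem \ref{t:hm}{\rm(a),(c)}]
Lemma \ref{l:size}(c) and Lemma \ref{l:cdc}(a) give the estimates of $\omega_x(B(\xi,r))$ and $V(\xi,r)$, when applied to $g(x,\cdot)$ and to $h$. By Lemma \ref{l:chain}(a), these estimates change only by a bounded factor when $r$ is halved. This proves (a). The density of $\omega_x$ was found in \eqref{e:K}.

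For $r\le r_*$ put $h^*(\xi,r)\coloneqq\max_{\oB(\xi,r)}h$. By \eqref{e:carleson} and Lemma \ref{l:chain}(a), $h^*(\xi,r)\asymp h(\xi_r)\asymp h^*(\xi,r/2)$ and $h^*(\xi,s)\lesssim(s/r)^\alpha h^*(\xi,r)$ for $s\le r$. Define
\[
\Phi(\xi,r)\coloneqq\int_0^rh^*(\xi,s)\,\frac{ds}s\quad\text{for }r\le r_*,\qquad
\Phi(\xi,r)\coloneqq\frac r{r_*}\Phi(\xi,r_*)\quad\text{for }r>r_*.
\]
Then $\Phi(\xi,\cdot)$ is a homeomorphism of $[0,\infty)$, $\Phi(\xi,r)\asymp h(\xi_r)$ for $r\le r_*$, and the first part of \eqref{e:Phi} holds. Moreover
\begin{equation}\label{e:V}
V(\xi,r)\asymp\Phi(\xi,r)\,m(B(\xi,r))/\Psi(r)\qquad\text{for }0<r\le D.
\end{equation}
For $r\le r_*$ this is Lemma \ref{l:size}(c). If $D<\infty$, it extends to $r\le D$ because $V(\xi,r_*)\gtrsim1=\mu(\bU)$ by Lemma \ref{l:cdc}(d). Hence $\mu$ is doubling and has full support. The second part of \eqref{e:Phi} follows for $r\le D$ from \eqref{e:V} and the doubling of $\mu$ and $m$, and for $r>D$ by linearity.
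\end{proof}

\subsection{Two-sided bounds on the Poisson kernel}

Put $J(\xi,r)\coloneqq1/(V(\xi,r)\Phi(\xi,r))$, so that
\[
q_t(\xi,\eta)=t\,J\bigl(\xi,\Phi^{-1}(\xi,t)\vee d(\xi,\eta)\bigr).
\]
Each of $\Phi$, $V$ and $J$ changes only by a bounded factor if $r$ is changed by a bounded factor and $\xi$ is moved by a bounded multiple of $r$. We use this without comment. By Lemma \ref{l:chain}(a),
\begin{equation}\label{e:height}
h(x)\asymp\Phi(\xi,\delta(x))\qquad\text{if }0<d(x,\xi)=\delta(x)\le r_*.
\end{equation}

\begin{prop}\label{p:poisson}
If $x\in U$ and $\delta(x)\le r_*$, then $K(x,\eta)\asymp h(x)\,J(\eta,d(x,\eta))$ for all $\eta\in\bU$. Consequently $j(\xi,\eta)\asymp J(\xi,d(\xi,\eta))$ for $\xi\ne\eta$.
\end{prop}

\begin{proof}
Put $R\coloneqq d(x,\eta)$, $s\coloneqq R/A_*\le r_*$ and $w(z)\coloneqq\omega_z(B(\eta,s))$. By \eqref{e:bhp} for $g(x,\cdot)$ and $h$, we have $K(x,\cdot)\asymp K(x,\eta)$ on $\bU\cap B(\eta,s)$. Hence $K(x,\eta)\asymp w(x)/V(\eta,R)$, and it remains to show that $w(x)\asymp h(x)/\Phi(\eta,R)$.

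Let $\xi$ be a nearest boundary point to $x$, so that $d(\xi,\eta)\le2R$. If $\delta(x)\ge s$, both sides are comparable to $1$ by Lemma \ref{l:cdc}(d) and \eqref{e:height}. If $\delta(x)<s$, then $d(\xi,\eta)>(A+2)s$, so $w\in\cH(B(\xi,As))$ by Lemma \ref{l:cdc}(b),(d). Now \eqref{e:bhp} at $\xi$ and Lemma \ref{l:cdc}(d) give
\[
\frac{w(x)}{h(x)}\asymp\frac{w(\xi_s)}{h(\xi_s)}\asymp\frac1{\Phi(\eta,R)}.
\]
The estimate of $j$ follows from \eqref{e:j}.
\end{proof}

We also record the elementary properties of $q_t$. Put $\varrho(\xi,\eta)\coloneqq\Phi(\xi,d(\xi,\eta))$.

\begin{lem}\label{l:q}
\begin{enumerate}[\rm(a)]
\item $q_t(\xi,\eta)\le q_t(\xi,\xi)$ and $q_t(\xi,\eta)\asymp q_t(\eta,\xi)$. If $t/N\le s\le Nt$ and $\varrho(\eta,\zeta)\le Nt$, then $q_s(\xi,\zeta)\asymp_Nq_t(\xi,\eta)$.
\item $\int q_t(\xi,\cdot)\,d\mu\lesssim1$ and $\int_{\bU\setminus B(\xi,r)}q_t(\xi,\cdot)\,d\mu\lesssim t/\Phi(\xi,r)$.
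\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda(\xi,\ell)\coloneqq V(\xi,\Phi^{-1}(\xi,\ell))=\mu(\{\varrho(\xi,\cdot)<\ell\})$. Then $q_t(\xi,\eta)=t/(\ell\Lambda(\xi,\ell))$ with $\ell=t\vee\varrho(\xi,\eta)$. By \eqref{e:Phi}, $\varrho(\xi,\eta)\asymp\varrho(\eta,\xi)$ and $\varrho(\xi,\zeta)\lesssim\varrho(\xi,\eta)\vee\varrho(\eta,\zeta)$. By \eqref{e:Phi} and doubling, $\Lambda(\xi,2\ell)\asymp\Lambda(\xi,\ell)$, and $\Lambda(\xi,\ell)\asymp\Lambda(\eta,\ell)$ if $\varrho(\xi,\eta)\le\ell$. This gives (a). It also shows that the integral of $q_t(\xi,\cdot)$ over $\{\ell\le\varrho(\xi,\cdot)<2\ell\}$ is $\lesssim t/\ell$, while its integral over $\{\varrho(\xi,\cdot)<t\}$ is $1$. Summing gives (b).
\end{proof}

\section{The boundary trace process}\label{sec:trace}

Put $t_*\coloneqq\infty$ if $D=\infty$, and $t_*\coloneqq\inf_\xi\Phi(\xi,r_*)$ otherwise. In the latter case $t_*\asymp\Phi(\xi,D)$ for all $\xi$ by \eqref{e:Phi}. In both cases $t\le t_*$ implies $\Phi^{-1}(\xi,t)\le r_*$.

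\subsection{The local time and a Tanaka formula}

\begin{prop}\label{p:tanaka}
The measure $\mu$ is the Revuz measure of a PCAF $L$ of $X$ in the strict sense, and $\PP_x(L_\sigma=0)=1$ for all $x\in\oU$. If $r\le r_*$, $x\in B(\xi,r)$ and $S\le\tau_{B(\xi,r)}$ is a stopping time, then
\begin{equation}\label{e:tanaka}
\EE_xh(X_S)=h(x)+\EE_xL_S.
\end{equation}
\end{prop}

\begin{proof}
Let $p^{\mathrm{ref}}$ be the heat kernel of $X$ and let $E\subset\bU$ be compact. For small $t=\Psi(r)$, cover $E$ by the balls $B_i=B(\eta_i,r)$ around a maximal $r$-separated subset of $E$. The sub-Gaussian upper bound and doubling give $\sum_im(B_i)\sup_{B_i}p^{\mathrm{ref}}_t(x,\cdot)\lesssim1$. So by \eqref{e:V} and \eqref{e:Phi},
\[
\sup_x\int_Ep^{\mathrm{ref}}_t(x,\cdot)\,d\mu\lesssim\max_i\frac{\mu(B_i)}{m(B_i)}\asymp\max_i\frac{\Phi(\eta_i,r)}t\le C_E\,t^{\alpha/\beta_2-1}.
\]
The left-hand side is non-increasing in $t$, so $\one_E\mu$ has a bounded $1$-potential. Thus $\mu$ is smooth in the strict sense, and $L$ exists by \cite[Exercise 4.2.2 and Theorem 5.1.7]{FOT}.

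For open $O$ and $f\ge0$, the Revuz formula \cite[Proposition 4.1.10]{CF} reads
\[
\int_Of(x)\,\EE_x[L_{\tau_O}]\,m(dx)=\int_OG_Of\,d\mu.
\]
Hence $\EE_xL_{\tau_O}=w(x)$ for a.e.\ $x\in O$, where $w=0$ if $O=U$, and $w=\hat h-h$ if $O=B(\xi,r)$ by Lemma \ref{l:size}(a). As $X$ has a transition density, the Markov property gives
\[
\EE_x[L_{\tau_O}-L_s;\,s<\tau_O]=\EE_x[w(X_s);\,s<\tau_O]
\]
for every $x\in O$ and $s>0$. Since $w$ is bounded and continuous on $O$, letting $s\downarrow0$ shows that $\EE_xL_{\tau_O}=w(x)$ for every $x\in O$. For $O=U$ this says that $L_\sigma=0$. For $O=B(\xi,r)$ it says that $\EE_x[h(X_{\tau_O})-L_{\tau_O}]=h(x)$ on $\oB(\xi,r)$, and the strong Markov property at $S$ gives \eqref{e:tanaka}.
\end{proof}

Note that $L_S\le t$ if and only if $S\le\gamma_t$. Applying \eqref{e:tanaka} to $S\wedge\gamma_t$ and $x=\xi$, we obtain
\begin{equation}\label{e:star}
\EE_\xi[h(X_S);\,L_S\le t]\le\EE_\xi L_{S\wedge\gamma_t}\le t\qquad\text{for }S\le\tau_{B(\xi,r)},\ r\le r_*,\ t\ge0.
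\end{equation}
The next lemma is the key to both heat kernel bounds.

\begin{lem}\label{l:climb}
For each $\eps\in(0,1)$ there is $\kappa\in(0,1)$, depending only on $\eps$ and structural constants, with the following property. Let $0<r\le r_*$, $t=\Phi(\xi,r)$ and $\tau=\tau_{B(\xi,r)}$.
\begin{enumerate}[\rm(a)]
\item $\PP_\xi(L_\tau\le\kappa t)\le\eps$.
\item There is a stopping time $S\le\tau$ with $L_S\le t/2$ such that, with $\PP_\xi$-probability at least $1-\eps$,
\begin{equation}\label{e:good}
X_S\in U\qquad\text{and}\qquad K(X_S,\cdot)\asymp_\eps q_t(\xi,\cdot)\ \text{ on }\bU.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $r_k\coloneqq\theta^kr$ and $\tau_k\coloneqq\tau_{B(\xi,r_k)}$. By \eqref{e:carleson}, $h(X_{\tau_k})\le C\Phi(\xi,r_k)$. By Lemma \ref{l:size}(b), its conditional mean given the past at time $\tau_{k+1}$ is at least $c\Phi(\xi,r_k)$. So it is at least $\frac c2\Phi(\xi,r_k)$ with conditional probability at least $c/(2C)$. Choose $n$ with $(1-c/(2C))^n\le\eps/2$ and use this for $k=n-1,\dots,0$. Since $\Phi(\xi,r_n)\gtrsim_\eps t$, we find $c_\eps\in(0,\eps/4]$ such that
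\[
T\coloneqq\inf\{s\mid h(X_s)\ge c_\eps t\}\qquad\text{satisfies}\qquad\PP_\xi(T>\tau)\le\eps/2.
\]

(a) By \eqref{e:star} for $T\wedge\tau$, we have $c_\eps t\,\PP_\xi(T\le\tau,\ L_\tau\le\kappa t)\le\kappa t$. Take $\kappa\coloneqq\eps c_\eps/2$.

(b) By \eqref{e:tanaka}, $\EE_\xi L_{T\wedge\tau}\le c_\eps t$, so $\PP_\xi(L_{T\wedge\tau}>t/2)\le\eps/2$. Therefore $S\coloneqq T\wedge\tau\wedge\gamma_{t/2}$ equals $T$ with probability at least $1-\eps$. On this event $x\coloneqq X_S$ lies in $\oB(\xi,r)$ and $h(x)=c_\eps t$. By \eqref{e:height} and \eqref{e:Phi}, $h(x)\lesssim(\delta(x)/r)^\alpha t$, whence $\delta(x)\gtrsim_\eps r$. It follows that $d(x,\eta)\asymp_\eps r\vee d(\xi,\eta)$ for all $\eta$. Proposition \ref{p:poisson} now gives $K(x,\eta)\asymp_\eps tJ(\xi,r\vee d(\xi,\eta))=q_t(\xi,\eta)$.
\end{proof}

\begin{prop}\label{p:process}
The support of $L$ is $\bU$, and $\PP_x(L_\infty=\infty)=1$ for all $x\in\oU$. The process $\tX$ is a conservative $\mu$-symmetric strong Markov process on $\bU$. It is right-continuous, has left limits and is quasi-left-continuous. Its Dirichlet form is $(\tE,\tF)$, which is regular with extended space $\tF_e$.
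\end{prop}

\begin{proof}
By Lemma \ref{l:climb}(a), $L_{\tau_{B(\xi,r)}}>0$ $\PP_\xi$-a.s.\ for every small $r$. Since $\EE_\xi\tau_{B(\xi,r)}\to0$ as $r\downarrow0$, we get $\PP_\xi(\gamma_0=0)=1$. Together with $L_\sigma=0$, this identifies the support.

Lemma \ref{l:climb}(a) for one fixed $t\le t_*$ and Lemma \ref{l:cdc}(c) show that $p\coloneqq\sup_x\EE_xe^{-L_\infty}<1$. Letting $n\to\infty$ in $\EE_xe^{-L_\infty}\le p\,\EE_xe^{-L_n}$ gives $L_\infty=\infty$ a.s. So $\gamma_t$ is finite for all $t$, and $\tX$ is conservative and has left limits.

Let stopping times $T_n$ of $\tX$ increase to $T$. Then $S\coloneqq\lim_n\gamma_{T_n}$ is a stopping time of $X$. On $\{T<\infty\}$ we have $S<\infty$, $X_S\in\bU$ and $L_S=T$. By the strong Markov property $L$ increases immediately after $S$. So $\gamma_T=S$ and $\tX_{T_n}\to\tX_T$, which is quasi-left-continuity. The remaining claims are the general theory of time changes \cite[Theorems A.3.9, 5.2.1, 5.2.2, 5.2.13 and 5.2.15]{CF}.
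\end{proof}

For bounded Borel $f$ on $\bU$, put $u_f(t,x)\coloneqq\EE_xf(\tX_t)$ for $t\ge0$ and all $x\in\oU$. If $S$ is a finite stopping time of $X$, then on $\{L_S\le t\}$ the time $\gamma_t-S$ is the inverse local time at $t-L_S$ of the path after $S$. So the strong Markov property gives
\begin{equation}\label{e:restart}
\EE_x[f(\tX_t);\,L_S\le t]=\EE_x[u_f(t-L_S,X_S);\,L_S\le t].
\end{equation}
For $S=\sigma$ this becomes
\begin{equation}\label{e:harm}
u_f(t,x)=\int\tP_tf\,d\omega_x.
\end{equation}

\subsection{Stable-like heat kernel estimates}

\begin{prop}\label{p:bounds}
For all $t>0$ and $\xi\in\bU$, we have $\tP_t(\xi,\cdot)\asymp q_t(\xi,\cdot)\,\mu$ as measures on $\bU$.
\end{prop}

\begin{proof}
Let $\kappa$ be the constant of Lemma \ref{l:climb} for $\eps=1/2$, and put $t_1\coloneqq\kappa t_*$. It suffices to treat $t\le t_1$. Indeed, if $D<\infty$ then $q_t\asymp1$ for $t\ge t_1$, and the bounds at time $t_1$ pass to $\tP_t=\tP_{t-t_1}\tP_{t_1}$ by conservativeness.

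\medskip\noindent\textbf{Lower bound.}
Let $s\le t$. By Lemma \ref{l:climb}(a) with radius $\Phi^{-1}(\eta,t/\kappa)$, we have $\varrho(\eta,\tX_s)<t/\kappa$ with $\PP_\eta$-probability at least $1/2$. Hence $\tP_s[q_t(\xi,\cdot)]\gtrsim q_t(\xi,\cdot)$ by Lemma \ref{l:q}(a). Take $S$ from Lemma \ref{l:climb}(b) with $\eps=1/2$. For bounded Borel $f\ge0$, we obtain from \eqref{e:restart}, \eqref{e:harm}, \eqref{e:good} and symmetry that
\begin{align*}
\tP_tf(\xi)=\EE_\xi u_f(t-L_S,X_S)&\gtrsim\inf_{s\le t}\int q_t(\xi,\cdot)\,\tP_sf\,d\mu\\
&=\inf_{s\le t}\int f\,\tP_s[q_t(\xi,\cdot)]\,d\mu\gtrsim\int f\,q_t(\xi,\cdot)\,d\mu.
\end{align*}

\medskip\noindent\textbf{Upper bound.}
Fix $\eta\in\bU$ and $r_0>0$ with $t_0\coloneqq\Phi(\eta,r_0)\le t_*$. Put
\[
f\coloneqq\one_{B(\eta,r_0)}/V(\eta,r_0),\qquad u\coloneqq u_f,\qquad Q(t,\xi)\coloneqq q_{t\vee t_0}(\eta,\xi).
\]
By symmetry and conservativeness,
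\begin{equation}\label{e:mass}
\int u(s,\cdot)\,d\mu=1\qquad\text{for all }s\ge0.
\end{equation}
Fix $b>0$, and let $M$ be the supremum of $u(t,\xi)/(Q(t,\xi)+b)$ over $0\le t\le t_*$ and $\xi\in\bU$. It is finite because $u$ is bounded. We claim that for all these $(t,\xi)$, writing $Q=Q(t,\xi)$,
\begin{equation}\label{e:absorb}
u(t,\xi)\le CQ+\tfrac12M(Q+b)
\end{equation}
with a structural $C$. We distinguish two cases by means of a small structural constant $\lambda$, which is chosen in the first one.

\smallskip\noindent\emph{Case 1: $t\vee t_0\le\lambda\varrho(\eta,\xi)$.}
Let $R\coloneqq d(\xi,\eta)$, so that $Q=(t\vee t_0)J(\eta,R)$. If $\lambda$ is small, then $r_0\le R/2$ by \eqref{e:Phi}. Put $r\coloneqq R/A_*\le r_*\wedge(R/4)$ and $\tau\coloneqq\tau_{B(\xi,r)}$. As $f$ vanishes on $B(\xi,r)$, \eqref{e:restart} gives
\[
u(t,\xi)=\EE_\xi[u(t-L_\tau,X_\tau);\,L_\tau\le t].
\]
For $x\in\oB(\xi,r)$ and $s\le t$, split the integral $u(s,x)=\int u(s,\cdot)\,d\omega_x$ in two. On $B(\eta,R/2)$ we have $\omega_x\lesssim h(x)J(\eta,R)\,\mu$ by Proposition \ref{p:poisson}; this is trivial if $x\in\bU$. Outside $B(\eta,R/2)$ we have $Q(s,\cdot)\le(t\vee t_0)J(\eta,R/2)\lesssim Q$. So by \eqref{e:mass} and the definition of $M$,
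\[
u(s,x)\le C_1h(x)J(\eta,R)+C_1M(Q+b),
\]
where $C_1$ does not depend on $\lambda$. Using \eqref{e:star}, we conclude that
\[
u(t,\xi)\le C_1\,tJ(\eta,R)+C_1M(Q+b)\,\PP_\xi(L_\tau\le t).
\]
Here $t\lesssim\lambda\Phi(\xi,r)$. By Lemma \ref{l:climb}(a) we can fix $\lambda$ so small that the last probability is at most $1/(2C_1)$. This proves \eqref{e:absorb}.

\smallskip\noindent\emph{Case 2: $t\vee t_0>\lambda\varrho(\eta,\xi)$.}
By Lemma \ref{l:q}(a), $Q\asymp q_{t\vee t_0}(\eta,\eta)\asymp q_{t\vee t_0}(\xi,\xi)$. If $t\le t_0$, then $u\le1/V(\eta,r_0)=q_{t_0}(\eta,\eta)$ and we are done.

Let $t>t_0$. For $s\in[t/2,t]$ we have $Q(s,\cdot)\le q_{t/2}(\eta,\eta)\lesssim Q$ on $\bU$. So by \eqref{e:harm} there is a structural $C_2\ge1$ such that
\[
u(s,x)\le C_2M(Q+b)\qquad\text{for all }s\in[t/2,t]\text{ and }x\in\oU.
\]
Take $S$ from Lemma \ref{l:climb}(b) with $\eps=1/(2C_2)$. Then $u(t,\xi)=\EE_\xi u(t-L_S,X_S)$ and $t-L_S\in[t/2,t]$. On the event \eqref{e:good}, the integrand is $\lesssim q_t(\xi,\xi)\asymp Q$ by \eqref{e:harm} and \eqref{e:mass}. The complementary event contributes at most $\eps C_2M(Q+b)$. This proves \eqref{e:absorb}.

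\smallskip
From \eqref{e:absorb} we get $M\le C+M/2$, so $M\le2C$. Letting $b\downarrow0$ gives $u\lesssim Q$. By Lemma \ref{l:q}(a) and doubling, it follows that
\[
\tP_t(\xi,B(\eta,r_0))\lesssim q_t(\eta,\xi)V(\eta,r_0)\lesssim\int_{B(\eta,r_0/5)}q_t(\xi,\cdot)\,d\mu\qquad\text{whenever }\Phi(\eta,r_0)\le t\le t_*.
\]
By the $5r$-covering lemma in $\bU$, any open subset $O$ of $\bU$ is covered by countably many such balls $B(\eta,r_0)$ for which the sets $\bU\cap B(\eta,r_0/5)$ are disjoint and lie in $O$. Hence $\tP_t(\xi,O)\lesssim\int_Oq_t(\xi,\cdot)\,d\mu$, and outer regularity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(a),(b),(c)}]
\emph{The Feller property.} Let $f\in C_c(\bU)$. By Proposition \ref{p:bounds} and Lemma \ref{l:q}, for every $r>0$,
\[
|\tP_sf(\xi)-f(\xi)|\le\sup_{d(\xi,\eta)<r}|f(\xi)-f(\eta)|+Cs\Bigl(\frac{|f(\xi)|}{\Phi(\xi,r)}+\|f\|_{L^1(\mu)}\sup_{\supp f}J(\cdot,r)\Bigr).
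\]
Hence $e(s)\coloneqq\sup_{s'\le s}\|\tP_{s'}f-f\|_\infty\to0$ as $s\downarrow0$. By \eqref{e:harm}, $|u_f(t,x)-u_f(t',x)|\le e(|t-t'|)$ for all $x\in\oU$. Let $0<s<t$, $r\le r_*$ and $\tau=\tau_{B(\xi,r)}$. For $x\in B(\xi,r)$, \eqref{e:restart} and \eqref{e:tanaka} give
\[
|u_f(t,x)-\EE_xu_f(t,X_\tau)|\le e(s)+2\|f\|_\infty\PP_x(L_\tau>s)\le e(s)+C\|f\|_\infty\Phi(\xi,r)/s.
\]
The function $x\mapsto\EE_xu_f(t,X_\tau)$ is continuous on $B(\xi,r)$ by Proposition \ref{p:facts}(d). Choosing first $s$ and then $r$ small, we see that $\tP_tf$ is continuous at $\xi$. It vanishes at infinity by the upper bound. This proves the Feller property. In particular the transition function is Borel, so $\tX$ is a Hunt process by Proposition \ref{p:process}.

\emph{The strong Feller property.} For $\zeta$ near $\xi$, the measures $\tP_t(\zeta,\cdot)$ are all dominated by one finite measure $Cq_t(\xi,\cdot)\mu$. Approximating a bounded Borel function $f$ in $L^1$ of this measure by elements of $C_c(\bU)$ shows that $\tP_tf$ is continuous at $\xi$.

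\emph{The heat kernel.} Let $k_t(\xi,\cdot)$ be a bounded Borel density of $\tP_t(\xi,\cdot)$, and put
\[
\tp_t(\xi,\eta)\coloneqq\int k_{t/2}(\xi,\cdot)\,k_{t/2}(\eta,\cdot)\,d\mu=\tP_{t/2}[k_{t/2}(\xi,\cdot)](\eta).
\]
This function is symmetric, and it is continuous in each space variable by the strong Feller property. By the symmetry of $\tP_{t/2}$, $\tp_t(\xi,\cdot)$ is a density of $\tP_t(\xi,\cdot)$. So $\tp_t(\xi,\cdot)\asymp q_t(\xi,\cdot)$ a.e. By continuity, full support and Lemma \ref{l:q}(a), this holds everywhere. Dominated convergence now shows that $\xi\mapsto\tp_s(\xi,\cdot)$ is continuous into $L^2(\mu)$. For $t>2s$,
\[
\tp_t(\xi,\eta)=\bigl\langle\tP_{t-2s}[\tp_s(\xi,\cdot)],\,\tp_s(\eta,\cdot)\bigr\rangle_{L^2(\mu)},
\]
because both sides are continuous densities of $\tP_t(\xi,\cdot)$. Joint continuity follows from the strong continuity of the semigroup on $L^2(\mu)$. Finally, $\tp_t>0$ implies irreducibility, and the rest of (a) is in Proposition \ref{p:process}.
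\end{proof}

\subsection{The Doob--Na\"im formula}

\begin{proof}[Proof of Theorems \ref{t:dn} and \ref{t:main}{\rm(d)}]
The continuity of $\Theta$ was shown in Subsection \ref{ss:naim}. Off the diagonal of $\bU\times\bU$ consider
\[
d\Pi\coloneqq j\,d\mu\,d\mu=\Theta\,d\omega_{x_0}\,d\omega_{x_0},\qquad a_t\coloneqq\frac{\tp_t}{t\,j}.
\]
By Theorem \ref{t:main}(b) and Proposition \ref{p:poisson}, $a_t\lesssim1$ and $\liminf_{t\downarrow0}a_t\gtrsim1$ pointwise. By conservativeness, for $f\in L^2(\mu)$,
\[
\frac1t\langle f-\tP_tf,f\rangle_{L^2(\mu)}=\frac12\int(f(\xi)-f(\eta))^2\,a_t\,d\Pi.
\]
As $t\downarrow0$ the left-hand side increases to $\tE(f,f)$ if $f\in\tF$, and to $\infty$ otherwise. With Fatou's lemma this proves Theorem \ref{t:main}(d).

Let $a$ be a weak-$*$ limit in $L^\infty(\Pi)$ of $a_t$ along a sequence $t\downarrow0$. Then $a$ is symmetric and
\begin{equation}\label{e:a}
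\tE(f,f)=\frac12\int(f(\xi)-f(\eta))^2\,a\,d\Pi\qquad\text{for all }f\in\tF.
\end{equation}
To identify $a$, let $\varphi,\psi\in\cC(\oU)$ be non-negative with disjoint supports, and with $\psi\not\equiv0$ on $\bU$. Then $H\psi\in\cH(\oU\setminus\supp\psi)$ by Lemma \ref{l:cdc}(b),(d). By \eqref{e:K} and \eqref{e:j}, the boundary value of $H\psi/h$ at $\xi\notin\supp\psi$ is $\int j(\xi,\cdot)\psi\,d\mu$. Since $H\psi$ is $\Eref$-orthogonal to $\varphi-H\varphi$, polarizing \eqref{e:a} and applying Lemma \ref{l:ratio} gives
\[
\int\varphi(\xi)\psi(\eta)\,a\,d\Pi=-\tE(\varphi,\psi)=-\Eref(\varphi,H\psi)=\int\varphi\,d\mu_{H\psi}=\int\varphi(\xi)\psi(\eta)\,d\Pi.
\]
By the regularity of $\Eref$, such products determine Radon measures off the diagonal. So $a=1$ a.e., which is \eqref{e:dn} for $f\in\tF$.

Any $f\in\tF_e$ is the $\mu$-a.e.\ limit of an $\tE$-Cauchy sequence $f_n\in\tF$. The functions $f_n(\xi)-f_n(\eta)$ are then Cauchy in $L^2(\Pi)$ and converge $\Pi$-a.e.\ to $f(\xi)-f(\eta)$. Hence \eqref{e:dn} holds for $f$ as well.
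\end{proof}

\end{document}
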